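\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Independence of excess information loss and thermodynamic entropy in chaotic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sasa and Komatsu proposed that the excess information loss in a sudden switching of a chaotic Hamiltonian exceeds its quasi-static value by half the entropy increase, and is therefore minimal in quasi-static processes. We prove that neither statement is a general law, and derive the exact identity that holds instead. In a solvable mixing model the coefficient is $5/4-3/[2(1+2E)^2]$ at energy $E$. In a mixing system with Hamiltonian $p^2/2+gV(q)$ the loss vanishes while the entropy increase is extensive. For the Fermi-Pasta-Ulam chain, assuming only that it is chaotic, a finite-range modification with arbitrarily small energy per particle makes the loss per particle arbitrarily large, uniformly in the system size. Other modifications of small energy make it arbitrarily negative.
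\end{abstract}

\maketitle

Mechanics has two notions of entropy. Boltzmann's is the logarithm of a phase space volume, and it grows when an isolated system is operated on abruptly. That of Kolmogorov and Sinai (KS) is the rate at which a chaotic orbit loses information about its initial condition. It is an old hope that the growth of the first can be read off from the instability behind the second. Sasa and Komatsu gave this hope a precise form. They defined an excess information loss and inferred from numerical experiments that it determines the entropy increase \cite{SK1}. They later argued, under stated assumptions, that their relation holds for mixing Hamiltonian systems in the thermodynamic limit \cite{SK2}. To our knowledge it has been neither proved nor refuted since. We show that it is false, and that it cannot be rescued by changing the coefficient or by weakening it to an inequality.

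We consider a system with $n+1$ degrees of freedom whose Hamiltonian is switched from $H_0$ to $H_1$ at time zero. The example of Ref.~\cite{SK1} is the periodic Fermi-Pasta-Ulam (FPU) chain
\begin{equation}
H(x;g)=\sum_{j=1}^N\Big[\frac12p_j^2+\frac12r_j^2+\frac g4r_j^4\Big],
\qquad r_j=q_{j+1}-q_j .
\label{fpu}
\end{equation}
Here $x=(q,p)$, and both $q$ and $p$ lie in the space $Q$ of vectors with zero sum, so that $n=N-2$. We call the change $g_0\to g_1$ in Eq.~(\ref{fpu}) the plain switching.

As in Ref.~\cite{SK2}, the entropy $S$ at energy $E$ is the logarithm of the volume of $\{H\le E\}$. (The entropy of Ref.~\cite{SK1} differs by a factor $(N-2)/(N-1)$, which affects no conclusion.) The forward process starts from the microcanonical ensemble $\langle\ \rangle$ on $\Sigma=\{H_0=E_0\}$. The reversed process is the switching $H_1\to H_0$. It starts from the ensemble $\langle\ \rangle'$ on the energy surface $\Sigma'$ of $H_1$ that has the same entropy as $\Sigma$. Primes will denote its quantities.

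Let $H_{ex}$ be the excess information loss, whose definition is recalled below, and let $\langle H_{ex}\rangle_{qs}$ be its value in the quasi-static process. The relation of Sasa and Komatsu and their minimum principle read
\begin{equation}
\langle H_{ex}\rangle=\langle H_{ex}\rangle_{qs}+\frac12\langle\Delta S\rangle,
\qquad
\langle H_{ex}\rangle\ge\langle H_{ex}\rangle_{qs}.
\label{claim}
\end{equation}
The quasi-static term changes sign under reversal. In terms of
\begin{equation}
{\cal I}=\langle H_{ex}\rangle+\langle H_{ex}'\rangle',
\qquad
{\cal S}=\langle\Delta S\rangle+\langle\Delta S'\rangle',
\end{equation}
Eq.~(\ref{claim}) therefore implies ${\cal I}={\cal S}/2$ and ${\cal I}\ge0$. The first is the form that was tested numerically. We will disprove both.

We first recall the Lyapunov analysis. An energy surface is called chaotic if almost every orbit on it has $n$ positive Lyapunov exponents. The definition of $H_{ex}$ presupposes this. At almost every point the tangent space then splits as $E^u\oplus E^c\oplus E^s$, with dimensions $n,2,n$ and with positive, zero and negative exponents \cite{Os}. The symplectic form $\omega$ is conserved. Hence $E^u$ and $E^s$ are isotropic, that is, $\omega$ vanishes on each of them, and both are $\omega$-orthogonal to $E^c$.

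We use the Euclidean norm $|\delta q|^2+|\delta p|^2$, with $\delta p$ taken covariantly on a curved configuration space. For frames $u$ and $s$ of $n$ tangent vectors, let $|u|$ be the volume spanned by $u$ and put
\begin{equation}
[u,s]=\big|\det\omega(u,s)\big|\le|u|\,|s|,
\end{equation}
where $\omega(u,s)$ is the $n\times n$ matrix of pairings. Let $u_j$ and $s_j$ be orthonormal frames of the subspaces $E_j^u$ and $E_j^s$ of $H_j$ at the switching point, $j=0,1$. With $T^t$ the tangent evolution under $H_1$, the excess information loss is \cite{SK1}
\begin{equation}
H_{ex}=\lim_{t\to\infty}\big(\log|T^tu_0|-\log|T^tu_1|\big).
\end{equation}

This limit can be evaluated. Define a logarithmic angle and a logarithmic cross ratio by
\begin{equation}
\sigma_j=-\log[u_j,s_j]\ge0,
\qquad
\chi=\log\frac{[u_0,s_1][u_1,s_0]}{[u_0,s_0][u_1,s_1]} .
\end{equation}

\medskip\noindent{\bf Theorem 1.}
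{\it Wherever both splittings exist,
\begin{equation}
H_{ex}=\log\frac{[u_0,s_1]}{[u_1,s_1]} .
\label{closed}
\end{equation}
If $H_0$ and $H_1$ are even in $p$, and $\chi$, $\sigma_0$, $\sigma_1$ are integrable, then}
\begin{align}
\langle H_{ex}\rangle&=\tfrac12\langle\chi\rangle+\tfrac12\langle\sigma_1-\sigma_0\rangle,
\label{exact}\\
{\cal I}&=\tfrac12\big(\langle\chi\rangle+\langle\chi\rangle'\big)
+\tfrac12\big(\langle\sigma_1-\sigma_0\rangle-\langle\sigma_1-\sigma_0\rangle'\big).
\label{sum}
\end{align}

\noindent{\it Proof.}
Write $u_0=u_1M+w$, with the vectors of $w$ in $E_1^c\oplus E_1^s$. Pairing with $s_1$ gives $[u_0,s_1]=|\det M|\,[u_1,s_1]$. Now expand the exterior product of the vectors $T^tu_0$. The term made of $u_1$ alone has volume $|\det M|\,|T^tu_1|$, and its exponent is the sum of all positive exponents. Every other term has at most $n-1$ unstable factors and hence a strictly smaller exponent. This proves Eq.~(\ref{closed}).

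The reversal $R(q,p)=(q,-p)$ maps $E_j^u(x)$ onto $E_j^s(Rx)$ and preserves the norm and the bracket. Thus $[u_0,s_1](Rx)=[u_1,s_0](x)$ and $\sigma_j(Rx)=\sigma_j(x)$, so that
\[
H_{ex}(x)+H_{ex}(Rx)=\chi(x)+\sigma_1(x)-\sigma_0(x).
\]
Both ensembles are invariant under $R$. This gives Eq.~(\ref{exact}), and adding its reversed version gives Eq.~(\ref{sum}). $\square$

\medskip
Equation (\ref{exact}) takes the place of Eq.~(\ref{claim}). Time reversal does produce a factor $1/2$, but it multiplies the change of an angle, and a cross ratio comes with it. The cross ratio, the KS entropy and $\Delta S$ do not depend on the norm. The angle does, and this dependence survives in ${\cal I}$.

\medskip\noindent{\bf Corollary.}
{\it Consider the plain switching with $g_0\ne g_1$, and suppose that $H_{ex}$ and $H_{ex}'$ are integrable. Either ${\cal I}=0$ for every continuous Riemannian norm on phase space, or ${\cal I}$ takes every real value as this norm is varied.}

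\noindent{\it Proof.}
If $E_0^u=E_1^u$ almost everywhere on $\Sigma$ and $\Sigma'$, then ${\cal I}=0$. Otherwise they differ on a set of positive measure, say in $\Sigma$. The set $\Sigma\cap\Sigma'$ is null, since $\sum r_j^4$ is constant on it. By Lusin's theorem there is a compact $\Lambda\subset\Sigma\setminus\Sigma'$ of positive measure carrying a continuous covector field $\ell$ that vanishes on $E_0^u$ but not on $E_1^u$. Extend $\ell$ continuously so that it vanishes on $\Sigma'$ and its support in $\Sigma\setminus\Lambda$ has smaller measure than $\Lambda$. Changing the norm to $|\xi|^2+\lambda\ell(\xi)^2$ shifts ${\cal I}$ by
\[
\frac12\Big\langle\log\frac{1+\lambda|\ell(u_1)|^2}{1+\lambda|\ell(u_0)|^2}\Big\rangle .
\]
This is continuous in $\lambda\ge0$. The logarithm is $\log\lambda+O(1)$ on $\Lambda$ and at least $-\log\lambda-O(1)$ on the rest of the support, so the shift tends to $+\infty$. Exchanging $E^u_0$ and $E^u_1$ gives $-\infty$. $\square$

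\medskip
From now on we keep the Euclidean norm. We next evaluate Eq.~(\ref{sum}) in a solvable model, a free particle on a surface whose shape is suddenly changed. Let $G$ be a metric of curvature $-1$ on a closed orientable surface, and let $T\ne0$ be a symmetric tensor with zero trace and divergence. There is a smooth family $G_g=G+gT+O(g^2)$ of metrics of curvature $-1$ \cite{Tr}. We switch from $H_0=|p|_G^2/2$ to $H_1=|p|_{G_g}^2/2$, and measure tangent vectors with $G$. Both flows are reversible, Anosov and mixing at every positive energy \cite{An}.

\medskip\noindent{\bf Theorem 2.}
{\it In this model, at initial energy $E$,}
\begin{equation}
\lim_{g\to0}\frac{\cal I}{\cal S}=\frac54-\frac{3}{2(1+2E)^2}.
\label{coef}
\end{equation}

\noindent{\it Proof.}
At a point $(q,p)$ let $\rho=|p|_G$, let $v$ be the $G$-unit vector dual to $p/\rho$, and let $w$ be a unit vector orthogonal to $v$. Put $\tau=T(v,v)=-T(w,w)$ and $\dot\tau=(\nabla_vT)(v,v)$. A bar will denote the uniform average over positions and directions. All remainders below are smooth in $(g,q,p)$.

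The area is fixed by the Gauss-Bonnet theorem. Hence $S=\log E+{\rm const}$, and $\Sigma'$ has energy $E$. The ratio $\gamma=H_1/H_0=1-g\tau+O(g^2)$ does not depend on $\rho$. Regard a smooth function $\Phi$ as a function of position, direction and the value of $H_0$. Then $\langle\Phi\rangle=\overline{\Phi(E)}$ and $\langle\Phi\rangle'=\overline{\gamma^{-1}\Phi(E/\gamma)}$, so
\begin{equation}
\langle\Phi\rangle'-\langle\Phi\rangle=g\,\partial_E\big(E\,\overline{\tau\Phi}\big)+O(g^2).
\label{resp}
\end{equation}
Taking $\Phi=\Delta S=-\Delta S'=\log\gamma$ gives ${\cal S}=g^2\overline{\tau^2}+O(g^3)$.

The unstable and stable manifolds of $H_1$ consist of covectors normal to horocycles. Their tangent vectors have $\delta q=w$ and, in the connection of $G_g$, $\delta p=\pm|p|_{G_g}G_g(w,\cdot)$. In the connection of $G$ we must add $p(\Delta\Gamma(w,\cdot))$, where $\Delta\Gamma$ is the change of the Christoffel symbols. Thus $\delta p(v)=O(g)$ and $\delta p(w)=\pm a+b$, where
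\begin{align*}
a&=|p|_{G_g}G_g(w,w)=\rho\big(1-\tfrac32g\tau\big)+O(g^2),\\
b&=\rho g\big[(\nabla_wT)(w,v)-\tfrac12(\nabla_vT)(w,w)\big]+O(g^2)=-\tfrac12\rho g\dot\tau+O(g^2).
\end{align*}
In the last step we used that $\nabla T$ is totally symmetric and traceless, as follows in two dimensions from the conditions on $T$. For $H_0$ we have $a=\rho$ and $b=0$. The bracket of two such vectors is the absolute difference of their values of $\delta p(w)$. Therefore
\begin{align}
\chi&=\log\frac{(\rho+a)^2-b^2}{4\rho a}=\frac{g^2}{16}\big(9\tau^2-\dot\tau^2\big)+O(g^3),\nonumber\\
\sigma_1-\sigma_0&=\log\frac{1+a^2}{2a}-\log\frac{1+\rho^2}{2\rho}+O(g^2)
=-\frac32g\tau\,\frac{\rho^2-1}{\rho^2+1}+O(g^2).
\label{angle}
\end{align}

Averaging over directions gives $\overline{\tau^2}=\overline{|T|^2}/4$ and $\overline{\dot\tau^2}=\overline{|\nabla T|^2}/8$. Commuting derivatives in $\nabla^k\nabla_kT_{ij}=\nabla^k\nabla_iT_{kj}$ gives $\nabla^k\nabla_kT=-2T$ at curvature $-1$. Integration by parts then shows $\overline{\dot\tau^2}=\overline{\tau^2}$. So the first term of Eq.~(\ref{sum}) is $g^2\overline{\tau^2}/2$ to leading order. By Eqs.~(\ref{resp}) and (\ref{angle}), the second is
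\[
\frac34g^2\overline{\tau^2}\;\partial_E\Big(E\,\frac{2E-1}{2E+1}\Big)
=\frac34g^2\overline{\tau^2}\Big(1-\frac2{(1+2E)^2}\Big).
\]
Adding the two terms proves Eq.~(\ref{coef}). $\square$

\medskip
In this model the cross ratio alone contributes exactly $1/2$. The full coefficient, however, runs from $-1/4$ to $5/4$, and equals $1/2$ at a single energy. It is negative for $(1+2E)^2<6/5$. Both parts of Eq.~(\ref{claim}) thus fail for arbitrarily small smooth switchings.

One might still expect the relation to emerge when the number of degrees of freedom is large. The next result excludes this for mixing Hamiltonians that, like Eq.~(\ref{fpu}), are a kinetic energy plus a potential linear in $g$.

\medskip\noindent{\bf Theorem 3.}
{\it Fix $0<g<\varepsilon/2$. For each $N\ge3$ there is a Hamiltonian $|p|^2/2+gV(q)$ with $N$ degrees of freedom such that the switching $0\to g$ at $E_0=N\varepsilon$ has the following properties. All energy surfaces met in the forward and reversed processes are Anosov and mixing, the initial KS entropy is $(N-1)\sqrt{2\varepsilon}$, and}
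\begin{equation}
\lim_{N\to\infty}\sup\big(|H_{ex}|+|H_{ex}'|\big)=0,
\qquad
\lim_{N\to\infty}{\cal S}/N>0 .
\end{equation}

\noindent{\it Proof.}
In every dimension there are closed hyperbolic manifolds with arbitrarily large first Betti number \cite{Mi}. Choose one of dimension $N$, scaled to curvature $-1/N$, with a smooth map $\vartheta$ to $\mathbb R^N/\mathbb Z^N$ that is onto on fundamental groups. The configuration space is the connected cover of degree $L^N$ on which $\vartheta$ lifts to $\mathbb R^N/L\mathbb Z^N$. The potential is
\begin{equation}
V=\sum_{j=1}^N\cos(2\pi\vartheta_j/L).
\end{equation}
We first let $L\to\infty$ at fixed $N$.

Since $|V|\le N$, the energy of $\Sigma'$ and the energy after the forward switching lie between $N(\varepsilon-g)$ and $N(\varepsilon+g)$. So the kinetic energy stays between $N(\varepsilon-2g)$ and $N(\varepsilon+2g)$ on all orbits concerned. In this region the free flow has uniform expansion and contraction rates $|p|/\sqrt N$, with $N-1$ directions each and two neutral directions. This gives the stated KS entropy.

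The first and second derivatives of $V$ are $O(1/L)$, while the local geometry does not depend on $L$. By the invariant cone criterion, such a splitting persists under $C^1$-small perturbations of the vector field and changes continuously \cite{HPS}. Hence the energy surfaces are Anosov for large $L$, and $E_1^{u,s}\to E_0^{u,s}$ uniformly. By Eq.~(\ref{closed}), $H_{ex}$ and $H_{ex}'$ tend to zero uniformly.

A volume preserving Anosov flow is mixing unless it is a suspension \cite{An}. In a suspension every closed orbit winds positively around a fixed circle direction. That is impossible here, because a closed orbit and its time reverse have opposite homology classes.

The law of the angles $2\pi\vartheta_j/L$ under the Riemannian volume is invariant under each shift by $2\pi/L$. As $L\to\infty$ they therefore become independent and uniform. The phase volume is proportional to $\int(E-gV)^{N/2}dq$, so the thermodynamics becomes that of $N$ pendula. Let $I(m)=m^2+O(m^4)$ be the convex large deviation rate function of a mean of independent cosines. By the theorems of Cram\'er and Varadhan \cite{DZ}, the entropy per degree of freedom tends as $N\to\infty$, up to a constant, to
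\[
s(\varepsilon,g)=\max_m\big[\tfrac12\log(\varepsilon-gm)-I(m)\big].
\]
In the forward process $V/N$ concentrates at $0$. Hence $\langle\Delta S\rangle/N\to s(\varepsilon,g)-s(\varepsilon,0)$, which is positive because $m=0$ is not the maximizer. The reversed process starts at the energy density $\varepsilon'$ defined by $s(\varepsilon',g)=\frac12\log\varepsilon$. There $V/N$ concentrates at the unique maximizer $m_*$, and
\[
\langle\Delta S'\rangle'/N\to\tfrac12\log[(\varepsilon'-gm_*)/\varepsilon]=I(m_*)\ge0 .
\]
It remains to let $L$ grow fast enough with $N$. $\square$

\medskip
A slowly varying field thus produces entropy without disturbing the Lyapunov vectors. We now return to the FPU chain and show the converse effect with a rapidly varying modification. For $\alpha=1,2,3$ and $1\le j\le N$, let
\begin{equation}
W_{\alpha j}(r)=k^{-2}\,{\rm Re}\big(z_{\alpha j}e^{{\rm i}kr}\big),
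\end{equation}
where the $z_{\alpha j}$ are drawn once, independently and uniformly, from the unit disc. For $k\ge\theta\ge1$ define canonical maps by
\begin{align}
\phi_1,\ \phi_3:&\quad p\mapsto p-\partial_q\sum_jW_{\alpha j}(r_j)\qquad(\alpha=1,3),\nonumber\\
\phi_2:&\quad q\mapsto q+\theta\,\Pi\,\partial_p\sum_jW_{2j}(p_j),
\end{align}
where $\Pi$ is the orthogonal projection onto $Q$. Put $\phi=\phi_3\circ\phi_2\circ\phi_1$, and switch from $H_0=H(x;g_0)$ to $H_1=H(\phi(x);g_1)$. The new Hamiltonian has interactions of finite range. It has the same Lyapunov spectrum and the same entropy function as $H(x;g_1)$.

\medskip\noindent{\bf Theorem 4.}
{\it Let $E_0=N\varepsilon$ with $\varepsilon,g_0,g_1>0$, and suppose that the FPU energy surfaces met in the two processes are chaotic. For a set of coefficients $z$ of probability at least $1/2$,
\begin{equation}
{\cal I}\ge2(N-2)\log\theta-CN,
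\label{lower}
\end{equation}
where $C$ is an absolute constant. For every $z$, both the energy after the switching and ${\cal S}$ differ from their values in the plain switching by at most $C'N\theta/k$, where $C'$ depends only on $\varepsilon,g_0,g_1$.}

\medskip
Taking first $\theta$ and then $k$ large, independently of $N$, makes ${\cal I}/N$ as large as we wish while changing ${\cal S}/N$ as little as we wish. The difficulty is that nothing is known about the Lyapunov subspaces of the chain. We overcome it with an estimate that holds for all isotropic subspaces.

Let $(\nabla q)_j=r_j$. For diagonal $N\times N$ matrices $\kappa_1,\kappa_2,\kappa_3$, define $A(\kappa)=A_3A_2A_1$ from the shears
\[
A_1,\ A_3:\ \delta p\mapsto\delta p+\nabla^{\rm T}\kappa_\alpha\nabla\,\delta q,
\qquad
A_2:\ \delta q\mapsto\delta q-\theta\,\Pi\kappa_2\,\delta p .
\]

\medskip\noindent{\bf Lemma.}
{\it Let $u$ and $s$ be orthonormal isotropic $n$-frames in $Q\times Q$. Let the entries $\kappa_{\alpha j}$ be independent and uniform on $[-b_{\alpha j},b_{\alpha j}]$, with $0<b_{\alpha j}\le1$. Then, with an absolute constant $C_1$,}
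\begin{equation}
\mathbb E\log[A(\kappa)u,s]\ge n\log\theta-C_1N+\sum_{\alpha,j}\log b_{\alpha j}.
\end{equation}

\noindent{\it Proof.}
Each variable enters $A$ through a term of rank one, so $P(\kappa)=\det\omega(Au,s)$ is affine in each variable. Let $f$ be an affine function with complex coefficients, let $\kappa$ be uniform on $[-b,b]$, and let $|\hat\kappa|\le1$. Then
\begin{equation}
\mathbb E\log|f(\kappa)|\ge\log|f(\hat\kappa)|+\log(b/9).
\label{one}
\end{equation}
Indeed, it is enough to take $f=\kappa-c$, for which $|f(\hat\kappa)|\le1+|c|$. If $|c|\le2$, use $\mathbb E\log|\kappa-c|\ge\mathbb E\log|\kappa|=\log b-1$. If $|c|>2$, use $|\kappa-c|\ge(1+|c|)/3$. We apply Eq.~(\ref{one}) to the $3N$ variables in turn. The lemma then follows if we find one complex point, with all entries of modulus at most one, at which
\begin{equation}
|P|\ge\theta^n\,64^{-N}N^{-2}.
\label{point}
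\end{equation}

Take $\kappa_1=\kappa_3={\rm i}$ and put ${\cal L}=\nabla^{\rm T}\nabla$. Write $u=(u_q,u_p)$ and $s=(s_q,s_p)$ in terms of $N\times n$ matrices. The momentum parts of $A_1u$ and $A_3^{-1}s$ are
\[
Z=u_p+{\rm i}{\cal L}u_q,\qquad Z'=s_p-{\rm i}{\cal L}s_q .
\]
Since $\omega(Au,s)=\omega(A_2A_1u,A_3^{-1}s)$, the part of $P$ of degree $n$ in $\kappa_2$ is $\pm\theta^n\det(Z^{\rm T}\kappa_2Z')$. By the Cauchy-Binet formula its coefficients are $\pm\theta^nZ_{jl}Z'_{jl}$, where $Z_{jl}$ is the minor of $Z$ without rows $j$ and $l$.

We first bound the volume $|Z|=(\det Z^\dagger Z)^{1/2}$. The eigenvalues $\mu_j=4\sin^2(\pi j/N)$ of ${\cal L}$ on $Q$ are at most $4$, and their product is $N^2$. Hence both $\prod\min(1,\mu_j)$ and $\prod\min(1,\mu_j^{-1})$ are at least $4^{-N}$. Put $Y={\cal L}^{-1/2}Z$. Isotropy means $u_p^{\rm T}u_q=u_q^{\rm T}u_p$, so
\[
Y^\dagger Y=u_q^{\rm T}{\cal L}u_q+u_p^{\rm T}{\cal L}^{-1}u_p .
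\]
By eigenvalue interlacing, $\det Y^\dagger Y\ge16^{-N}$ and $\det Z^\dagger Z\ge4^{-N}\det Y^\dagger Y$. Thus $|Z|\ge8^{-N}$, and likewise $|Z'|\ge8^{-N}$.

The $N-2$ columns of $Z$ have zero sum. Let $\nu$ be a complex unit vector with zero sum orthogonal to them, and define $\nu'$ in the same way for $Z'$. Complementary minors of a unitary matrix have equal modulus, so $|Z_{jl}|=|Z|\,|\nu_j-\nu_l|/\sqrt N$. Using $\sum\nu_j=\sum\nu_j'=0$, we find
\[
\sum_{j<l}|\nu_j-\nu_l|^2|\nu_j'-\nu_l'|^2
=1+N\sum_j|\nu_j\nu_j'|^2+\Big|\sum_j\nu_j\nu_j'\Big|^2+\Big|\sum_j\bar\nu_j\nu_j'\Big|^2\ge1 .
\]
Hence $|Z_{jl}Z'_{jl}|\ge64^{-N}N^{-2}$ for some pair $j,l$. The maximum of a polynomial on the unit polydisc is at least the modulus of each coefficient. This gives Eq.~(\ref{point}). $\square$

\medskip\noindent{\it Proof of Theorem 4.}
Let $y=\phi(x)$ and $A=D\phi(x)$. Let $\tilde u,\tilde s$ be the orthonormal unstable and stable frames of $H(\,\cdot\,;g_1)$ at $y$. The subspaces of $H_1$ at $x$ are spanned by $A^{-1}\tilde u$ and $A^{-1}\tilde s$. So Eq.~(\ref{closed}) gives
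\begin{align}
H_{ex}&=\log[Au_0,\tilde s]-\log[\tilde u,\tilde s]+\log|A^{-1}\tilde u|,\nonumber\\
H_{ex}'&=\log[As_0,\tilde u]-\log[u_0,s_0]-\log|A^{-1}\tilde u| .
\label{conj}
\end{align}
The middle terms are nonnegative. Moreover $\|A^{\pm1}\|\le25(1+\theta)\le50\theta$, and $|A^{-1}\tilde u|\ge[u_0,A^{-1}\tilde u]=[Au_0,\tilde u]$. Therefore
\begin{equation}
H_{ex}\ge\log[Au_0,\tilde s]+\log[Au_0,\tilde u],
\qquad
H_{ex}'\ge\log[As_0,\tilde u]-n\log(50\theta).
\label{three}
\end{equation}

In the forward process $x$ is independent of $z$. Let $\zeta_{\alpha j}$ be $z_{\alpha j}$ multiplied by the phase $e^{{\rm i}kr_j}$ or $e^{{\rm i}kp_j}$ at the point where $\phi_\alpha$ acts. This point depends only on $x$ and on the earlier maps. By rotation invariance the $\zeta_{\alpha j}$ are independent, uniform on the disc, and independent of $x$. At these points
\[
W_{\alpha j}'=-k^{-1}{\rm Im}\,\zeta_{\alpha j},\qquad W_{\alpha j}''=-{\rm Re}\,\zeta_{\alpha j}.
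\]
Thus $y$ is a function of $x$ and ${\rm Im}\,\zeta$, whereas $A=A({\rm Re}\,\zeta)$. The displacement $y-x$ has a density, so the frames at $y$ exist almost surely.

Now condition on $x$ and ${\rm Im}\,\zeta$. This fixes all four frames. It leaves the variables ${\rm Re}\,\zeta_{\alpha j}$ independent and uniform, with $b_{\alpha j}^2=1-({\rm Im}\,\zeta_{\alpha j})^2$. The lemma applies, and $\mathbb E\log b_{\alpha j}$ is a finite absolute constant. In the reversed process $y$ is independent of $z$, and the same argument applies to the inverse maps taken in the opposite order.

Consequently each of the three logarithms of brackets in Eq.~(\ref{three}), averaged over $z$ and its own ensemble, is at least $n\log\theta-C_2N$. Each is also at most $n\log(50\theta)$ pointwise. Markov's inequality, applied to the sum of the three nonnegative deficits from this upper bound, gives Eq.~(\ref{lower}) with probability at least $1/2$.

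Finally, $\phi^{\pm1}$ changes each $p_j$ by at most $4/k$ and each $r_j$ by at most $2\theta/k$. All energies concerned are bounded above and below by positive multiples of $N$, so they change by a factor $1+O(\theta/k)$. The inequality $H(\lambda x;g)\ge\lambda^2H(x;g)$ for $\lambda\ge1$ implies $|S(E,g)-S(\tilde E,g)|\le(N-1)|\log(E/\tilde E)|$. This proves the last assertion. $\square$

\medskip
The proof uses no dynamical property of the frames. If the chain has regular islands, we may put arbitrary isotropic frames on them. Since the deficits are nonnegative, Eq.~(\ref{lower}) then holds, with a larger $C$, for averages over the chaotic samples, provided these carry at least half of each ensemble.

We last show that the minimum principle fails near every chaotic switching, including the plain one. Let $H_0$ and $\tilde H$ be smooth and even in $p$. Suppose that their energy surfaces are compact, regular and chaotic in an open range containing all energies met, and that their logarithmic angles $\sigma$ are locally integrable. For Anosov flows these conditions hold automatically. Let $E_0$ range over a compact interval $J$ of positive length.

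\medskip\noindent{\bf Theorem 5.}
{\it For every $K$ there are smooth canonical maps $\phi$, commuting with $R$ and uniformly as close to the identity as we wish, with the following property. For the switching $H_0\to\tilde H\circ\phi$, the average of ${\cal I}$ over $J$ is less than $-K$. As $\phi$ approaches the identity, ${\cal S}$ tends uniformly on $J$ to its value for $H_0\to\tilde H$.}

\noindent{\it Proof.}
The last statement follows from continuity. For the first we use Eq.~(\ref{conj}), with $\tilde u,\tilde s$ the frames of $\tilde H$. After averaging over $J$, both ensembles have compact support and bounded density, and $\phi$ preserves volume. As long as $\|A^{\pm1}\|$ is bounded, every term other than $\log[Au_0,\tilde s]$ therefore has an average bounded above, and this term is bounded above pointwise. It suffices to make $[Au_0,\tilde s]$ arbitrarily small on a set of fixed volume.

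If $[u_0,\tilde s]=0$ on a set of positive volume in $\{H_0\in J\}$, the identity map will do. Otherwise Lusin's theorem gives a compact set $\Lambda\subset\{H_0\in J\}$ of positive volume on which $u_0$ and $\tilde s$ are continuous and $[u_0,\tilde s]>0$. We may assume that $\Lambda$ lies in a canonical chart disjoint from its image under $R$. Let $v$ be the first vector of $u_0$. Choose $w$ in the span of $\tilde s$, continuous on $\Lambda$, with $\omega(w,v)=1$, and put $\xi=w-v$. The shear $B=1+\xi\,\omega(\xi,\cdot)$ sends $v$ to $w$. Since $\tilde s$ is isotropic, $[Bu_0,\tilde s]=0$.

Given $\delta>0$, take finitely many disjoint boxes in the chart, so small that $u_0$, $\tilde s$ and $\xi$ vary by less than $\delta$ on the part of $\Lambda$ in each. Let $\xi_\beta$ be one value of $\xi$ in box $\beta$, and let $0\le\eta_\beta\le1$ be a smooth cutoff supported in that box. We arrange that the sets $\{\eta_\beta=1\}$ contain half the volume of $\Lambda$. Let $f$ be smooth and periodic, with $|f''|\le1$ and with $f''=1$ on a third of the period. Put
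\begin{equation}
F=k^{-2}\sum_\beta\eta_\beta(x)\,f\big(k\,\omega(\xi_\beta,x)\big)
\end{equation}
on the chart. Extend it by $F\circ R=-F$, and by zero elsewhere. Its time-one flow $\phi$ commutes with $R$.

We fix the sign convention so that $\omega(\xi_\beta,x)$ generates translation along $\xi_\beta$. The vector field of $F$ is then $k^{-1}\eta_\beta f'\xi_\beta+O(k^{-2})$. It moves points by $O(1/k)$, and it changes the argument of $f$ by $O(1/k)$ because $\omega(\xi_\beta,\xi_\beta)=0$. Integrating the linearized flow gives
\[
A=1+\eta_\beta f''\,\xi_\beta\,\omega(\xi_\beta,\cdot)+O(1/k).
\]
In particular $\|A^{\pm1}\|$ is bounded independently of $\delta$ once $k$ is large.

As $k\to\infty$ the phase equidistributes. The points of $\Lambda$ with $\eta_\beta f''=1$ then fill asymptotically at least one sixth of its volume. The volume of the points of $\Lambda$ mapped out of $\Lambda$ tends to zero, since $\Lambda$ is compact and $\phi$ preserves volume and tends to the identity. Hence $[Au_0(x),\tilde s(\phi(x))]=O(\delta)$ on at least one seventh of $\Lambda$, with a constant independent of $\delta$. The averaged ${\cal I}$ is thus at most $c_1\log\delta+c_2$, with $c_1>0$ and $c_2$ independent of $\delta$. Choosing $\delta$ small completes the proof. $\square$

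\medskip
Together these results show that the entropy increase and the excess information loss do not control each other. By Theorems 4 and 5, ${\cal I}$ has neither an upper nor a lower bound in terms of a locally bounded function of ${\cal S}$. By Theorem 3, a small ${\cal I}$ does not bound ${\cal S}$. The reason is that $\Delta S$ depends on the values of $H_1-H_0$, while the Lyapunov subspaces respond to its derivatives.

The scope of the results is as follows. Theorems 2 and 3 refute Eq.~(\ref{claim}) with no unproved hypothesis. The statements on the FPU chain assume that it is chaotic, as the definition of $H_{ex}$ does. The modifications in Theorems 4 and 5 are small in energy but not in derivatives; the former is not even in $p$, and the latter is not of finite range. We have not computed ${\cal I}$ for the plain switching with the Euclidean norm, and we do not dispute the data of Ref.~\cite{SK1} for $N=5$ and $20$. If the coefficient $1/2$ is exact there, it is a property of that switching and that norm, and does not follow from mixing, reversibility and extensivity.

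We end with the relation to earlier work. The closest is Ref.~\cite{SK2}, which separates a reversible part of $H_{ex}$ and obtains Eq.~(\ref{claim}) from two unproved steps. One identifies an ``irreversible information loss'' with $\Delta S$, and the other identifies the reversible part with the quasi-static value. Theorem 3 shows that they cannot both hold in general. The use of time reversal in Theorem 1 follows that work, and an angle between unstable and time-reversed frames appears in Ref.~\cite{Sa}. Equation (\ref{closed}) itself is an elementary consequence of Oseledets' theorem. Other links between KS entropy and thermodynamics concern the growth of a coarse-grained entropy \cite{LB} or a partition-dependent bound on dissipated work \cite{Ca}, and are not affected by our results. Several tools are borrowed. Small random perturbations were used to bound Lyapunov exponents from below by Blumenthal, Xue, Young and Yang \cite{BXY}. The evaluation at a complex point in the lemma is Herman's idea \cite{He}, and Eq.~(\ref{one}) is an inequality of Mahler's type \cite{Ma}. Turning an unstable direction into a stable one, as in Theorem 5, is the mechanism of Ma\~n\'e, Bochi and Viana \cite{BV}.

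\end{document}
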